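\documentclass{amsart}
\usepackage{amssymb}
\usepackage[arrow,matrix]{xy}

\newcommand{\uR}{\underline{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Fp}{\mathcal{F}_{p}}
\newcommand{\THH}{\mathit{THH}}
\newcommand{\sma}{\wedge}
\newcommand{\iso}{\cong}
\newcommand{\id}{\mathrm{id}}
\newcommand{\term}[1]{\textit{#1}}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\numberwithin{equation}{section}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{notn}[equation]{Notation}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title{Relative cyclotomic structures by base change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blumberg, Mandell, and Yuan proved that topological Hochschild homology
relative to a commutative ring (pre)cyclotomic spectrum is
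(pre)cyclotomic when the cyclotomic power operation is homotopic to the
identity. We give a short proof that needs no homotopy theory of
(pre)cyclotomic rings or modules. Relative $\THH$ and its relative
geometric fixed points are base changes of one module along two ring
maps. The hypothesis makes these maps homotopic, and a mapping telescope
turns the resulting equivalence into a strict structure map. The base
need not be cofibrant or fibrant.
\end{abstract}

\maketitle

\section{Introduction}

Topological cyclic homology is built from the cyclotomic structure on
topological Hochschild homology ($\THH$). When the sphere spectrum is
replaced by another commutative base ring, the circle action on $\THH$
survives but the cyclotomic structure usually does not. The exceptional
bases have proved valuable, a prominent example being $\bS[t]$ in the
work of Bhatt--Morrow--Scholze~\cite[\S11]{BMS}.

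Fix a prime $p$. Let $\bT$ be the circle group, $\Fp$ its family of
finite $p$-subgroups, and $\rho\colon\bT\iso\bT/C_{p}$ the root
isomorphism. Write $\Phi=\rho^{*}\Phi^{C_{p}}$ for the point-set
geometric fixed point endofunctor of orthogonal
$\bT$-spectra~\cite[V.4.3]{MM}. A \term{precyclotomic spectrum} is an
orthogonal $\bT$-spectrum $X$ with a map $r\colon\Phi X\to X$. It is
\term{cyclotomic} if the composite $\bL\Phi X\to\Phi X\to X$ from the
left derived functor is an $\Fp$-equivalence~\cite[\S4]{BM}. (We omit
the prefix ``$p$-'' throughout.)

Let $\uR$ be a commutative ring precyclotomic spectrum, with underlying
non-equivariant ring $R$.
Angeltveit--Blumberg--Gerhardt--Hill--Lawson--Mandell~\cite[\S7]{ABGHLM}
put a cyclotomic structure on the relative theory
$\THH(A)\sma_{\THH(R)}\uR$ when $\uR$ is cyclotomic and the counit
$\THH(R)\to\uR$ strictly commutes with the structure maps.
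Blumberg--Mandell--Yuan~\cite{BMY} replaced this condition by a
homotopical one on the \term{cyclotomic power operation}
\[
\Psi\colon R\xrightarrow{\ \Delta\ }\Phi^{C_{p}}N_{e}^{C_{p}}R
\xrightarrow{\ \Phi^{C_{p}}\mu\ }\Phi^{C_{p}}\uR\xrightarrow{\ r\ }R.
\]
Here $\Delta$ is the diagonal of the norm~\cite{HHR,ABGHLM}, and
$\mu\colon N_{e}^{C_{p}}R\to\uR$ is the $C_{p}$-equivariant ring map
that restricts to the identity of $R$. (For a Borel equivariant notion
of cyclotomic base, see \cite[3.2.1]{HRW} and~\cite[\S3]{CL}.)

The purpose of this paper is to give a simpler proof of their main
theorem, \cite[Theorem~A]{BMY}, including its functorial
form~\cite[5.3]{BMY}.

\begin{main}\label{main}
Let $\uR$ be a commutative ring precyclotomic spectrum for which $\Psi$
is the identity in the homotopy category of commutative ring orthogonal
spectra. There is a functor $M$ from associative $R$-algebras to
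precyclotomic $\uR$-modules with the following properties.
\begin{enumerate}
\item As an $\uR$-module, $M(A)$ is cofibrant and naturally
$\Fp$-equivalent to the derived relative $\THH$ of $A$. In particular,
$M$ takes weak equivalences to $\Fp$-equivalences.
\item The structure map induces an $\Fp$-equivalence
$\uR\sma_{\Phi\uR}\Phi M(A)\to M(A)$.
\item If $\uR$ is cyclotomic, then $M(A)$ is cyclotomic.
\end{enumerate}
\end{main}

Parts (1) and (3) contain the theorem of~\cite{BMY}. The statement here
asks for no cofibrancy of $\uR$, and it produces strict modules over
$\uR$ itself, with no replacement of the base. Part~(2) is anticipated
by the heuristic discussion in~\cite[\S6]{BMY}. The examples and descent
theorems of~\cite{BMY} are separate results, which we do not revisit.

The proof in~\cite{BMY} works by making the counit into a strict map of
precyclotomic rings. For this it draws on the memoir~\cite{BM10} for a
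model structure on equivariant commutative rings adapted to $\Phi$, for
model structures on commutative ring precyclotomic spectra and on their
modules, and for a formula for derived spaces of precyclotomic ring
maps. We use none of these, because we never change the counit. Ignoring
cofibrant approximations, our argument is as follows. Relative $\THH$ is
the base change $N=c_{!}\THH(A)$ along the counit $c$. Since $\THH(A)$
is cyclotomic,
\[
\uR\sma_{\Phi\uR}\Phi N\simeq c'_{!}\THH(A),
\]
where $c'\colon\THH(R)\to\uR$ is the equivariant ring map extending
$\Psi$. A homotopy from $\Psi$ to the identity therefore gives an
equivalence between $N$ and $\uR\sma_{\Phi\uR}\Phi N$. We iterate this
equivalence and take the telescope, on which the structure map is the
shift.

Several ingredients come from earlier work. The identification of $c'$
in Proposition~\ref{prop:twist}(a) is the calculation
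in~\cite[4.8]{BMY}, and the functor $\uR\sma_{\Phi\uR}\Phi(-)$ appears
in~\cite[\S6]{BMY}. The isomorphism~\eqref{eq:lambda} is a case of a
result of~\cite{BM10}. We prove what we need of each. The telescope is a
homotopy coequalizer of module versions of the free precyclotomic
spectra $X\vee\Phi X\vee\Phi^{2}X\vee\dotsb$ of~\cite[\S5]{BM}. Zigzags
also occur as structure maps in~\cite[\S10]{BMY}, where they are kept
rather than made strict.

\section{Equivariant preliminaries}\label{sec:prelim}

This section lists the standard facts about equivariant spectra that we
use. A \term{$\bT$-spectrum} is an orthogonal $\bT$-spectrum indexed on
a complete universe, and a \term{weak equivalence} is an isomorphism on
$\pi^{H}_{*}$ for all closed subgroups $H$. An
\term{$\Fp$-equivalence} is an isomorphism on $\pi_{*}^{H}$ for
$H\in\Fp$. Cofibrations are always those of the standard stable model
structures.

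\begin{prop}[Mandell--May]\label{prop:MM}
Let $E$ be a commutative ring $\bT$-spectrum.
\begin{enumerate}
\item[(a)] The $E$-modules form a compactly generated topological model
category. Its generating (acyclic) cofibrations are the maps $E\sma i$,
where $i$ is a generating (acyclic) cofibration of $\bT$-spectra. These
$i$ have cofibrant source and target. Cofibrations are
$h$-cofibrations, and so levelwise closed inclusions. Smashing over $E$
with a cofibrant module preserves weak
equivalences~\cite[III.7.6, III.7.7]{MM}.
\item[(b)] A map $f$ is an $\Fp$-equivalence if and only if
$f\sma(E\Fp)_{+}$ is a weak equivalence, where $E\Fp$ is the universal
$\bT$-CW complex of the family~\cite[\S IV.6]{MM}.
\item[(c)] There is a weak equivalence of commutative ring
$\bT$-spectra $E\to E'$ with $E'$ a positive
$\Omega$-spectrum~\cite[III.8.1]{MM}.
\end{enumerate}
\end{prop}

\begin{notn}
We write $\Gamma X\to X$ for the functorial cofibrant approximation of
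modules given by the small object argument. For a ring map
$f\colon E\to E'$, we write $f_{!}=E'\sma_{E}(-)$.
\end{notn}

By (a) and (b), smashing with a cofibrant module preserves
$\Fp$-equivalences. The functor $f_{!}$ is left Quillen and commutes
with $(-)\sma(E\Fp)_{+}$, so by (b) and Ken Brown's lemma it preserves
$\Fp$-equivalences between cofibrant modules.

\begin{prop}\label{prop:Phi}
The functor $\Phi$ is lax symmetric monoidal and has the following
properties.
\begin{enumerate}
\item[(a)] It preserves wedges, pushouts along levelwise closed
inclusions, and sequential colimits of levelwise closed
inclusions~\cite[\S2]{BM}.
\item[(b)] It preserves cofibrations and acyclic cofibrations, and
$\Phi\Sigma^{\infty}K\iso\Sigma^{\infty}\rho^{*}K^{C_{p}}$ for a based
$\bT$-space $K$~\cite[V.4.5]{MM}.
\item[(c)] The map $\Phi X\sma\Phi C\to\Phi(X\sma C)$ is an isomorphism
when $C$ is cofibrant and $X$ is arbitrary~\cite[Appendix~A]{BM}.
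\end{enumerate}
\end{prop}

The derived functor $\bL\Phi$ is $\Phi$ applied to a functorial
cofibrant approximation of $\bT$-spectra. It preserves cofiber sequences
and sequential homotopy colimits.

\section{Relative $\THH$}\label{sec:thh}

In this section we recall the cyclotomic structure on absolute $\THH$
and fix a model for the derived relative theory. For a ring orthogonal
spectrum $B$, the $\bT$-spectrum $\THH(B)$ is the cyclic bar
construction, extended to the complete universe. This is a strong
symmetric monoidal functor of $B$. Let $\iota\colon B\to\THH(B)$ be the
inclusion of the $0$-simplices, and let
$\nu\colon N_{e}^{C_{p}}B\to\THH(B)$ be the inclusion of the
$0$-simplices of the $p$-fold edgewise subdivision. We use the term
\term{flat} as in~\cite[\S2]{DMPSW}.

\begin{prop}\label{prop:THH}\
\begin{enumerate}
\item[(a)] On commutative rings, $\THH$ is left adjoint to the forgetful
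functor from commutative ring $\bT$-spectra, with unit
$\iota$~\cite[1.2]{ABGHLM}. In this case $\nu$ is the
$C_{p}$-equivariant ring map extending $\iota$.
\item[(b)] Applying $\Delta$ in each degree of the edgewise subdivision
gives a natural monoidal map of $\bT$-spectra
$\delta\colon\THH(B)\to\Phi\THH(B)$~\cite[\S4]{ABGHLM}. In degree zero,
this definition reads
$\delta\circ\iota=\Phi^{C_{p}}\nu\circ\Delta$.
\item[(c)] If $B$ is flat, then $\delta$ is an isomorphism and
$\delta^{-1}$ makes $\THH(B)$ cyclotomic. A weak equivalence of flat
rings induces an $\Fp$-equivalence on $\THH$. See \cite[1.3,
1.5]{ABGHLM} for cofibrant rings, and \cite[\S\S4--5]{DMPSW}, which
builds on~\cite{BDS}, for flat ones.
\end{enumerate}
\end{prop}

Now let $\uR$ be a commutative ring $\bT$-spectrum. Choose a cofibrant
approximation $q\colon Q\to R$ of non-equivariant commutative
rings~\cite[15.1]{MMSS}. Put $T=\THH(Q)$, and let
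\[
c\colon T\to\uR
\]
be adjoint to $q$. For an associative $R$-algebra $A$, let $B\to A$ be a
functorial cofibrant approximation in associative $Q$-algebras. Then $Q$
is flat, and so is $B$, since it is cofibrant as a
$Q$-module~\cite[12.1]{MMSS}, \cite[\S2]{DMPSW}.

\begin{defn}\label{defn:rel}
The \term{derived relative $\THH$} of $A$ is the cofibrant $\uR$-module
\[
N(A)=c_{!}\Gamma\THH(B)=\uR\sma_{T}\Gamma\THH(B).
\]
\end{defn}

The functor $N$ takes weak equivalences to $\Fp$-equivalences, by
Proposition~\ref{prop:THH}(c). If $R$ and $A$ are already flat, the same
result shows that $T\to\THH(R)$ and $\THH(B)\to\THH(A)$ are
$\Fp$-equivalences. So $N(A)$ represents
$\THH(A)\sma^{\bL}_{\THH(R)}\uR$. This derived smash product is the
usual description of derived relative $\THH$ (compare
\cite[1.8]{ABGHLM}), and it is the one from which the proof
of~\cite[5.3]{BMY} starts.

\section{Cyclotomic and precyclotomic structures}\label{sec:cyc}

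The goal of this section is to show that a module which is equivalent to
its relative geometric fixed points has a strict precyclotomic model.

\begin{defn}
A \term{commutative ring precyclotomic spectrum} is a commutative ring
$\bT$-spectrum $E$ with a ring map $r\colon\Phi E\to E$. A
\term{precyclotomic $E$-module} is an $E$-module $X$ with a map of
$\Phi E$-modules $\Phi X\to X$, where $\Phi E$ acts on $X$ through $r$.
Either is \term{cyclotomic} if its underlying precyclotomic spectrum is.
\end{defn}

Fix such an $E$, and define an endofunctor of $E$-modules by
\[
\Phi_{E}X=E\sma_{\Phi E}\Phi X.
\]
By adjunction, a precyclotomic $E$-module is the same thing as an
$E$-module $X$ with an $E$-module map $\Phi_{E}X\to X$.
Proposition~\ref{prop:Phi} shows that $\Phi_{E}$ preserves wedges, as
well as pushouts and sequential colimits along cofibrations. It also
gives natural isomorphisms
\begin{equation}\label{eq:free}
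\Phi_{E}(E\sma C)\iso E\sma\Phi C,\qquad
\Phi_{E}(X\sma K)\iso\Phi_{E}X\sma\rho^{*}K^{C_{p}}
\end{equation}
for cofibrant $\bT$-spectra $C$ and based $\bT$-CW complexes $K$.

\begin{prop}\label{prop:PhiE}\
\begin{enumerate}
\item[(a)] The functor $\Phi_{E}$ preserves cofibrant modules and
$\Fp$-equivalences between them.
\item[(b)] If $E$ is cyclotomic and $X$ is a cofibrant $E$-module, then
$\bL\Phi X\to\Phi X\to\Phi_{E}X$ is an $\Fp$-equivalence.
\end{enumerate}
\end{prop}

\begin{proof}
(a) By \eqref{eq:free} and Proposition~\ref{prop:Phi}(b), $\Phi_{E}$
takes generating (acyclic) cofibrations to (acyclic) cofibrations. It
preserves the colimits that build cell complexes, so it preserves all
(acyclic) cofibrations. If $f$ is an $\Fp$-equivalence of cofibrant
modules, Ken Brown's lemma then shows that
\[
\Phi_{E}\bigl(f\sma(E\Fp)_{+}\bigr)\iso
\Phi_{E}f\sma\rho^{*}(E\Fp)^{C_{p}}_{+}
\]
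is a weak equivalence. The space $\rho^{*}(E\Fp)^{C_{p}}$ is again a
model for $E\Fp$, so $\Phi_{E}f$ is an $\Fp$-equivalence.

(b) Up to retracts, $X$ is the colimit of cofibrations
$*=X_{0}\to X_{1}\to\dotsb$ whose quotients have the form $E\sma C$ with
$C$ cofibrant. Both $\bL\Phi$ and $\Phi_{E}$ take these cofibrations and
their quotients to cofiber sequences, and this colimit to a homotopy
colimit. So we may assume $X=E\sma C$. If $E^{c}\to E$ is a cofibrant
approximation of $\bT$-spectra, then so is $E^{c}\sma C\to E\sma C$, and
the map in question is
\[
\Phi E^{c}\sma\Phi C\to E\sma\Phi C.
\]
This is an $\Fp$-equivalence because $\Phi E^{c}\to E$ is one and
$\Phi C$ is cofibrant.
\end{proof}

\begin{prop}\label{prop:tel}
Let $N$ be a cofibrant $E$-module, and let
\[
N\xleftarrow{\ a\ }W\xrightarrow{\ b\ }\Phi_{E}N
\]
be $\Fp$-equivalences of $E$-modules. Functorially in $(N,W,a,b)$, there
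is a precyclotomic $E$-module $M$, cofibrant as an $E$-module, with an
$\Fp$-equivalence of $E$-modules $N\to M$. The structure map
$\Phi_{E}M\to M$ is an $\Fp$-equivalence, and $M$ is cyclotomic if $E$
is.
\end{prop}

\begin{proof}
Replace $W$ by $\Gamma W$, and put $N_{k}=\Phi_{E}^{k}N$ and
$W_{k}=\Phi_{E}^{k}W$. Applying the iterates of $\Phi_{E}$ to $a$ and
$b$ gives a diagram
\[
N_{0}\leftarrow W_{0}\to N_{1}\leftarrow W_{1}\to N_{2}\leftarrow\dotsb.
\]
By Proposition~\ref{prop:PhiE}(a), all its objects are cofibrant and all
its maps are $\Fp$-equivalences. Let $M$ be its telescope, the pushout of
\[
\bigvee_{k\geq0}W_{k}\sma I_{+}\longleftarrow
\bigvee_{k\geq0}W_{k}\sma\partial I_{+}\longrightarrow
\bigvee_{k\geq0}N_{k},
\]
in which the two ends of $W_{k}\sma I_{+}$ are attached to $N_{k}$ and
$N_{k+1}$. Each inclusion $N_{k}\to M$ is an $\Fp$-equivalence. The left
map is a cofibration, so $M$ is cofibrant and $\Phi_{E}M$ is the same
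pushout taken over $k\geq1$.

Define $\Phi_{E}M\to M$ to be the inclusion of this subtelescope. It is
an $\Fp$-equivalence, because $N_{1}$ includes in both telescopes by an
$\Fp$-equivalence. If $E$ is cyclotomic, then
$\bL\Phi M\to\Phi_{E}M\to M$ is an $\Fp$-equivalence by
Proposition~\ref{prop:PhiE}(b).
\end{proof}

\section{Relative cyclotomic structures}\label{sec:rel}

We now construct the input for Proposition~\ref{prop:tel} and prove
Theorem~\ref{main}. Let $\uR$ be a commutative ring precyclotomic
spectrum, and keep the notation of Section~\ref{sec:thh}. The ring $T$
is cyclotomic, with structure map $\delta^{-1}$. Besides $c$, there is a
second map of commutative ring $\bT$-spectra
\[
c'\colon T\xrightarrow{\ \delta\ }\Phi T\xrightarrow{\ \Phi c\ }
\Phi\uR\xrightarrow{\ r\ }\uR.
\]

\begin{prop}\label{prop:twist}\
\begin{enumerate}
\item[(a)] The map $c'$ is adjoint to $\Psi q\colon Q\to R$.
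\item[(b)] For cofibrant $T$-modules $Y$, there is a natural isomorphism
$\Phi_{\uR}(c_{!}Y)\iso c'_{!}(\Phi_{T}Y)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The $C_{p}$-equivariant ring maps $c\nu$ and
$\mu\circ N_{e}^{C_{p}}q$ both restrict to $q$, so they are equal. By
Proposition~\ref{prop:THH}(b) and the naturality of $\Delta$,
\[
c'\iota=r\circ\Phi^{C_{p}}(c\nu)\circ\Delta
=r\circ\Phi^{C_{p}}\mu\circ\Delta\circ q=\Psi q.
\]

(b) The lax monoidal structure gives a natural map
\begin{equation}\label{eq:lambda}
\Phi\uR\sma_{\Phi T}\Phi Y\to\Phi(\uR\sma_{T}Y).
\end{equation}
For $Y=T\sma C$ with $C$ cofibrant, Proposition~\ref{prop:Phi}(c)
identifies it with the identity of $\Phi\uR\sma\Phi C$. Both sides
preserve the colimits that build cell complexes, so \eqref{eq:lambda} is
an isomorphism for all cofibrant $Y$. Hence $\Phi_{\uR}(c_{!}Y)$ is the
base change of $\Phi Y$ along $r\circ\Phi c=c'\circ\delta^{-1}$, which
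is $c'_{!}(\Phi_{T}Y)$.
\end{proof}

The next proposition is the only place where the hypothesis on $\Psi$ is
used.

\begin{prop}\label{prop:path}
If $\Psi$ is the identity in the homotopy category, there are maps of
commutative ring $\bT$-spectra
\[
h\colon T\to P,\qquad s\colon\uR\to P,\qquad
\pi_{0},\pi_{1}\colon P\to\uR
\]
such that $\pi_{0}$ and $\pi_{1}$ are weak equivalences,
$\pi_{0}s=\pi_{1}s=\id$, $\pi_{0}h=c$, and $\pi_{1}h=c'$.
\end{prop}

\begin{proof}
Choose $j\colon\uR\to\uR'$ as in Proposition~\ref{prop:MM}(c), and let
\[
P=\uR\times_{\uR'}F(I_{+},\uR')\times_{\uR'}\uR
\]
be the homotopy pullback of $j$ with itself. Let $\pi_{0},\pi_{1}$ be
the two projections, and let $s$ be given by constant paths. Each
projection is a level fibration whose fiber is the homotopy fiber of
$j$, so it is a weak equivalence.

The ring maps $jq$ and $j\Psi q$ from $Q$ to $R'$ agree in the homotopy
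category. Since $Q$ is cofibrant and $R'$ is fibrant, they are joined by
a ring map $Q\to F(I_{+},R')$. Together with $q$ and $\Psi q$, this is a
non-equivariant ring map $Q\to P$. Let $h$ be its adjoint. Then
$\pi_{0}h$ and $\pi_{1}h$ are adjoint to $q$ and $\Psi q$, so they are
$c$ and $c'$.
\end{proof}

A \term{(pre)cyclotomic base} in the sense of~\cite[5.2]{BMY} comes with
a chosen point-set homotopy between $\Psi$ and the identity. In that
case we can simply take $P=F(I_{+},\uR)$ and define $h$ using that
homotopy.

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $P$ as in Proposition~\ref{prop:path}. Given $A$, put $X=\THH(B)$
and $Y=\Gamma X$, so that $N(A)=c_{!}Y$. Since $\delta$ is natural and
monoidal, $X$ is a cyclotomic $T$-module. Let $\epsilon$ be the
$T$-module map $\Phi_{T}Y\to\Phi_{T}X\to X$. In the commutative square
\[
\xymatrix{
\bL\Phi Y\ar[r]\ar[d]&\Phi_{T}Y\ar[d]^{\epsilon}\\
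\bL\Phi X\ar[r]&X
}
\]
the left map is a weak equivalence. The top map is an $\Fp$-equivalence
by Proposition~\ref{prop:PhiE}(b), and the bottom map is one because $X$
is cyclotomic. So $\epsilon$ is an $\Fp$-equivalence. Setting
$Z=\Gamma\Phi_{T}Y$, we obtain $\Fp$-equivalences of cofibrant
$T$-modules
\[
Y\xleftarrow{\ v\ }Z\xrightarrow{\ u\ }\Phi_{T}Y,
\]
where $v=\Gamma\epsilon$ and $u$ is the approximation map.

Let $T$ act on $P$ through $h$, and let $\uR$ act through $s$. By
Propositions~\ref{prop:path} and~\ref{prop:twist}(b), we have maps of
$\uR$-modules
\begin{equation}\label{eq:span}
N(A)=c_{!}Y\xleftarrow{\ \pi_{0}\sma v\ }P\sma_{T}Z
\xrightarrow{\ \pi_{1}\sma u\ }c'_{!}\Phi_{T}Y\iso\Phi_{\uR}N(A),
\end{equation}
natural in $A$. The maps $\pi_{i}\sma\id_{Z}$ are weak equivalences
because $Z$ is cofibrant. The maps $c_{!}v$ and $c'_{!}u$ are
$\Fp$-equivalences because base change preserves $\Fp$-equivalences of
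cofibrant modules. So both maps in~\eqref{eq:span} are
$\Fp$-equivalences. Applying Proposition~\ref{prop:tel}
to~\eqref{eq:span} gives the functor $M$ with properties (1)--(3).
\end{proof}

\begin{rem}
The structure map of $M(A)$ extends that of absolute $\THH$. To see
this, let $i_{0}\colon N(A)\to M(A)$ and
$i_{1}\colon\Phi_{\uR}N(A)\to M(A)$ be the first two inclusions into the
telescope. Let $\eta\colon Y\to c_{!}Y$ and
$\eta'\colon\Phi_{T}Y\to c'_{!}\Phi_{T}Y$ be the unit maps. The
canonical map from $\THH(B)\simeq Y$ to $M(A)$ is $i_{0}\eta$.
Identifying $\Phi Y$ with $\Phi_{T}Y$, we have
$r\circ\Phi(i_{0}\eta)=i_{1}\eta'$ by construction. The first cylinder
of the telescope gives $i_{1}\eta'u=i_{0}\eta v$ in the $\Fp$-stable
category, and $vu^{-1}$ represents the structure map of $\THH(B)$. So
the canonical map commutes with the structure maps in that category.
\end{rem}

\end{document}
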